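\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\eproof}{\rule{0.2cm}{0.2cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\bf Rigidity and the exact Fokker-Planck-Kolmogorov equation for SDEs driven by fractional Brownian motion and its time changes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation governing the law of a uniformly elliptic SDE with bounded smooth coefficients, driven by a fractional Brownian motion with Hurst parameter $H\ne1/2$, is determined. A closed second order Fokker-Planck-Kolmogorov equation, linear or not, is shown to exist if and only if the drift and all the noise vector fields commute. In all cases the law is the unique solution of a closed linear equation with memory, whose kernel is an elliptic pseudo-differential operator of order $1/H$. For a time change inverse to a mixture of stable subordinators, the governing equation is obtained from this one by substituting a fractional derivative for the time derivative.
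\end{abstract}

\section{Introduction}

The aim of this paper is to decide which Fokker-Planck-Kolmogorov (FPK) equation governs a stochastic differential equation driven by a fractional Brownian motion (fBM), with or without a time change. Let $B=(B^1,\dots,B^m)$ have independent centered Gaussian components with $B_0=0$ and $\E|B^i_t-B^i_s|^2=|t-s|^{2H}$, where $0<H<1$. Consider the SDE in $\R^n$
\begin{equation}\label{sde}
X_t=X_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s ,
\end{equation}
with $X_0$ independent of $B$. Throughout, $b$ and $\sigma$ belong to $C_b^\infty$ (they are bounded together with all derivatives), the matrix $a=\sigma\sigma^T$ is uniformly positive definite, and either $H>1/4$ or $\sigma$ is constant. The equation is solved pathwise, in the Young or rough path sense \cite{FV}, so the ordinary chain rule holds. We write
\[
V_0=\sum_j b_j\partial_j,\qquad V_i=\sum_j\sigma_{ji}\partial_j\quad(1\le i\le m),\qquad P_tf(x)=\E f(X_t^x),
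\]
where $X^x$ starts at $x$. If $X_0$ has density $\varphi$, then $X_t$ has density $P_t^*\varphi$.

For $H=1/2$ this density solves the classical FPK equation. For $H\ne1/2$ the process is not Markov, and an equation of the form
\begin{equation}\label{old}
\frac{\partial u}{\partial t}=\sum_j b_j\frac{\partial u}{\partial x_j}+Ht^{2H-1}\sum_{j,k}a_{jk}\frac{\partial^2u}{\partial x_j\partial x_k}
\end{equation}
is often used in its place. Hahn, Kobayashi and Umarov \cite{HKU} take \eqref{old} as their starting point and pass to the time-changed SDE
\begin{equation}\label{tsde}
\widetilde X_t=X_0+\int_0^t b(\widetilde X_s)\,dE_s+\int_0^t\sigma(\widetilde X_s)\,dB_{E_s},
\end{equation}
where $E$ is the inverse of an independent mixture of stable subordinators. They were motivated in part by a question of Meerschaert, Nane and Xiao \cite{MNX}. In their equation the time change alters both sides of \eqref{old}, whereas for Brownian motion it only replaces $\partial_t$ by a fractional derivative.

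Equations of type \eqref{old} are known to describe the law in special cases. Baudoin and Coutin \cite{BC} derived one for commuting vector fields and zero drift, and Gaussian solutions are treated in \cite{HKRU,Sl}. Baudoin and Coutin also remark that a formula of their type holds only in the commutative case, and they compute the expansion of $P_t$ up to order $t^{4H}$ (see \cite{NNRT} for expansions with drift). This does not exclude a second order equation with other coefficients. As we shall see, for zero drift the first obstruction occurs at order $t^{6H}$. For nonlinear SDEs, the available equations either have coefficients that depend on the history of the solution and are closed by an approximation \cite{FPX}, or are posed on an infinite dimensional state space \cite{VZ,BF,GP}.

Our answer has three parts. First, let $H\ne1/2$. If the densities satisfy \emph{any} equation $\partial_tu=F(t,x,u,\nabla u,\nabla^2u)$ in which $F$ does not depend on the initial density, then $V_0,\dots,V_m$ all commute (Theorem \ref{rigid}). The SDE is then an fBM with constant drift written in other coordinates. For constant $\sigma$, where all interpretations of the stochastic integral agree, no differential equation $\partial_tu=F(t,x,u,\dots,\nabla^Nu)$ of any order holds unless $b$ is constant.

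Second, without any commutation assumption, the law of $X_t$ is the unique solution of
\begin{equation}\label{new}
u(t)=\varphi+\int_0^tK(t-s)^*u(s)\,ds
\end{equation}
(Theorem \ref{exact}). The kernel $K$ does not depend on $\varphi$. It is an elliptic pseudo-differential operator of order $1/H$ with an explicit principal symbol, and the equation has the maximal regularity of a parabolic equation. The small time expansion of $K$ is explicit and begins with $V_0+Ht^{2H-1}\sum_iV_i^2$. Thus the operator of \eqref{old} is the leading part of a memory kernel.

Third, equation \eqref{new} is invariant under time translations, and this restores the Brownian rule. The equation for \eqref{tsde} is obtained by replacing $\partial_t$, wherever it occurs, by the fractional derivative (Theorem \ref{timechange}).

Equations of the form \eqref{new} go back, at a formal level, to Zwanzig \cite{Zw}. The content of Theorem \ref{exact} is that the kernel exists, is unique and can be identified. Its construction uses Volterra symbols as in Piriou \cite{Pi} and integration by parts in the manner of Bismut \cite{Bi}. The formal generator used in the rigidity proof is a version of van Kampen's ordered cumulant expansion \cite{vK}.

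Section 2 treats equations without memory, Section 3 constructs $K$, and Section 4 deals with the time change.

\section{FPK equations without memory for SDEs driven by fBM}

Let $\|\cdot\|_k$ be the norm of $C_b^k(\R^n)$. For a family of operators on $C_b^\infty$ we write $T(z)=O(w(z))$ if for each $k$ there are $k'$ and $C$ such that $\|T(z)f\|_k\le Cw(z)\|f\|_{k'}$. We use the following known facts, in which $\mathbb D^\infty$ is the space of smooth random variables of Malliavin calculus.

\begin{lemma}\label{known}
The map $x\mapsto X_t^x$ is a flow of smooth diffeomorphisms, with Jacobian $J_t$. The variables $\partial_x^\alpha(X_t^x-x)$ and $J_t^{-1}$ are bounded in every norm of $\mathbb D^\infty$, uniformly for $x\in\R^n$ and bounded $t$. If $H>1/2$, they are H\"older continuous of order $1/2$ in $t$ in these norms. For a Cameron--Martin path $h$,
\[
D_hX_t=J_t\int_0^tJ_s^{-1}\sigma(X_s)\,dh_s .
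\]
Ellipticity is not needed here.
\end{lemma}

See \cite{HN,NS} for $H>1/2$ and \cite{CLL,In,BOZ} for $1/4<H\le1/2$. The derivatives in $x$ solve the same kind of triangular linear system as the Malliavin derivatives and obey the same estimates. For constant $\sigma$ the lemma is elementary for all $H$, since $X-\sigma B$ solves an ODE.

Let $Y=Y^{\tau,\eps}$ solve $dY=\tau b(Y)\,ds+\eps\sigma(Y)\,dB$ on $[0,1]$ with $Y_0=x$. Regarding $\tau$ and $\eps$ as additional coordinates, we see that Lemma \ref{known} applies to $Y$ and to its derivatives in $(x,\tau,\eps)$, for bounded $\tau,\eps$. By self-similarity, $X_t^x$ has the law of $Y_1^{t,t^H}$.

We treat forward and backward equations together. Either $U_t=P_t$ and $W_i=V_i$, or $U_t=P_t^*$ and $W_i=V_i^*=-V_i-\operatorname{div}V_i$. In both cases
\[
U_tf(x)=\E[f(Y_1)e^G]\quad\text{at }(\tau,\eps)=(t,t^H).
\]
In the first case $G=0$. In the second, $Y$ is replaced by the inverse flow, which is driven by the fields $-V_i$ and the time-reversed fBM, and $e^G$ is its Jacobian determinant. The right hand side is smooth in $(\tau,\eps)$ and even in $\eps$. By the chain rule its Taylor series is $\Pi f$, where, with $\theta=\eps^2$,
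\[
\Pi=\sum_{j,k\ge0}\tau^j\theta^k\Pi_{j,k},\qquad
\Pi_{j,k}=\sum\E\Big[\int_{0<s_1<\dots<s_l<1}dB^{i_1}_{s_1}\cdots dB^{i_l}_{s_l}\Big]W_{i_1}\cdots W_{i_l}.
\]
Here $B^0_s=s$, and the last sum is over words with $j$ zeros and $2k$ other letters. If $W_1,\dots,W_m$ commute, the integrals against $B^1,\dots,B^m$ combine into polynomials in increments, so the formula makes sense for every $H$. Put $\Pi_\gamma=\sum_{j+2kH=\gamma}\Pi_{j,k}$. Taylor's formula gives, for all $N$ and $i$ and bounded $t$,
\begin{equation}\label{taylor}
\partial_t^i\Big(U_t-\sum_{\gamma<N}t^\gamma\Pi_\gamma\Big)=O(t^{N-i}).
\end{equation}

We say that the SDE \emph{closes at order $N$} if there are $T>0$ and a function $F$ such that, for every probability density $\varphi\in C_c^\infty$, the function $u=U_t\varphi$ satisfies
\[
\partial_tu=F\big(t,x,(\partial_x^\alpha u)_{|\alpha|\le N}\big)\quad\text{on }(0,T)\times\R^n .
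\]
No linearity, regularity or ellipticity of $F$ is assumed.

\begin{theorem}\label{rigid}
Let $H\ne1/2$. For either choice of $U_t$ the following are equivalent:
\begin{enumerate}
\item[(i)] the SDE closes at order $2$;
\item[(ii)] $[V_i,V_j]=0$ for all $0\le i,j\le m$;
\item[(iii)] $\partial_tU_t=\big(W_0+Ht^{2H-1}\sum_{i\ge1}W_i^2\big)U_t$ for $t>0$.
\end{enumerate}
If $V_1,\dots,V_m$ commute, in particular if $\sigma$ is constant, these conditions are also equivalent to closure at some finite order.
\end{theorem}

Four lemmas prepare the proof. With $\mathcal N=\tau\partial_\tau+2H\theta\partial_\theta$, define differential operators $L_{j,k}$ and $L_\gamma$ by
\[
L=(\mathcal N\Pi)\Pi^{-1}=\sum\tau^j\theta^kL_{j,k},\qquad L_\gamma=\sum_{j+2kH=\gamma}L_{j,k}.
\]
By \eqref{taylor}, for every $\gamma$ and $f\in C_b^\infty$,
\begin{equation}\label{formal}
t\,\partial_tU_tf=\sum_{\gamma'\le\gamma}t^{\gamma'}L_{\gamma'}U_tf+o(t^\gamma),\qquad t\to0 .
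\end{equation}

\begin{lemma}\label{jets}
If the SDE closes at order $N$, then every $L_\gamma$ has order at most $N$.
\end{lemma}

\textit{Proof.} A function $f\in C_c^\infty$ with $\int f=0$ is a multiple of a difference of two densities. Hence, if all derivatives of $U_tf$ of order at most $N$ vanish at a point $y$, then $\partial_tU_tf(y)=0$.

Suppose that $\gamma$ is the least exponent for which $L_\gamma$ has order greater than $N$. Choose $y$ and $\alpha_0$, $|\alpha_0|>N$, such that the coefficient $c$ of $\partial^{\alpha_0}$ in $L_\gamma$ at $y$ is not zero. Take $f_\alpha\in C_c^\infty$ with zero integral and equal to $(x-y)^\alpha/\alpha!$ near $y$. As $t\to0$, $U_tf_\alpha\to f_\alpha$ with all derivatives. So for small $t$ there are numbers $c_\alpha(t)\to0$ such that, for
\[
f=f_{\alpha_0}+\sum_{|\alpha|\le N}c_\alpha(t)f_\alpha ,
\]
the derivatives of $U_tf$ of order at most $N$ vanish at $y$. Apply \eqref{formal} to each $f_\alpha$ and take this linear combination at $y$. The left hand side vanishes, and so do the terms with $\gamma'<\gamma$. This leaves $0=ct^\gamma+o(t^\gamma)$, a contradiction. \eproof

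\vspace{3mm}
The \emph{$d$-symbol} of an operator $Q$ of order at most $d$ is the coefficient of $z^d$ in $e^{-z\xi\cdot x}Qe^{z\xi\cdot x}$. For $1\le i,j\le m$ let $p_i$ and $p_{ij}$ be the $1$-symbols of $W_i$ and $[W_i,W_j]$. Set
\[
w_j=\sum_ip_ip_{ij},\qquad r(s)=\E[B^1_sB^1_1]=\tfrac12\big(1+s^{2H}-(1-s)^{2H}\big),
\]
\[
c_H=\Var\Big(\tfrac12B^1_1-\int_0^1B^1_s\,dr(s)\Big).
\]
Note that $c_{1/2}=1/12$.

\begin{lemma}\label{symbols}
\begin{enumerate}
\item[(a)] $L_{j,k}$ has order at most $k+1$.
\item[(b)] If $H>1/4$, the $4$-symbol of $L_{0,3}$ is $3H(c_H-\frac1{12})\sum_jw_j^2$.
\item[(c)] If $\sigma$ is constant and $a=I$, then $L_{0,k}=0$ for $k\ge2$. For $k\ge1$ the $(k+1)$-symbol of $L_{1,k}$ is, up to sign,
\[
\frac{H}{(k-1)!}\int_0^1r(s)^{k-1}(s^{2H-1}-1)\,ds\;(\xi\cdot\nabla)^k(b\cdot\xi).
\]
\end{enumerate}
\end{lemma}

\textit{Proof.} $(a)$ As a formal series, $u=\Pi e^{z\xi\cdot x}$ equals $\E\exp(z\xi\cdot Y_1+G)$. The coefficient of $\tau^j\eps^l$ in $z\xi\cdot Y_1+G$ is affine in $z$ and lies in the sum of the Wiener chaoses of order at most $l$. A joint cumulant of $d$ such variables is a sum over connected diagrams \cite{PT}. It therefore vanishes unless $l_1+\dots+l_d\ge2(d-1)$. Thus the coefficient of $\tau^j\theta^k$ in $\log u$ has degree at most $k+1$ in $z$.

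The same bound follows for $\mathcal Nu/u$. The corresponding coefficient of $\partial^\alpha u/u$ has degree at most $|\alpha|+k$, because $\partial^\alpha u/u$ is a sum of products of at most $|\alpha|$ derivatives of $\log u$. Compare the coefficients of $\tau^j\theta^k$ in $\mathcal Nu/u=Lu/u$. By induction on $j+k$, an earlier operator $L_{j',k'}$ contributes degree at most $(k'+1)+(k-k')$. The remaining term $e^{-z\xi\cdot x}L_{j,k}e^{z\xi\cdot x}$ thus has degree at most $k+1$.

$(b)$ Put $\tau=0$. The series of iterated integrals of $\eps B$ is $\exp\Lambda$, where $\Lambda=\sum\eps^l\Lambda_l(B)$ and $\Lambda_l$ is an element of length $l$ of the free Lie algebra on $m$ generators \cite{FV}. Consider commutative polynomials in the elements of this Lie algebra. Let $\Sym$ average each monomial over all orderings of its factors and then substitute $W_i$ for the generators. Lie elements become first order operators. So a polynomial of degree $d$ becomes an operator of order at most $d$, whose $d$-symbol is found by replacing each Lie element by its $1$-symbol. Also $\Pi=\Sym\E e^\Lambda$, with the commutative exponential.

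To compute $\E e^\Lambda$, treat the elements of a basis of the Lie algebra as real variables, and denote the generators and their brackets again by $p_i$ and $p_{ij}$. Then
\[
\Lambda_1=p\cdot B_1,\qquad\Lambda_2=\tfrac12\sum_{i,j}p_{ij}\int_0^1B^i\,dB^j,\qquad\E\Lambda_2=0 .
\]
The Cameron--Martin formula gives
\[
\E e^\Lambda=e^{\theta|p|^2/2}\,\E\exp\sum_{l\ge2}\eps^l\Lambda_l(B+\eps rp),\qquad
\Lambda_l(B+\eps rp)=\sum_{d<l}\eps^d\Lambda_{l,d},
\]
where $\Lambda_{l,d}$ has degree $d+1$. The term $d=l$ is absent because the path $rp$ moves along a line. Therefore $\log\E e^\Lambda=\theta|p|^2/2+\theta^2\kappa_2+\theta^3\kappa_3+\cdots$, with
\begin{align*}
\kappa_2&=\E(\Lambda_{3,1}+\Lambda_{4,0})+\tfrac12\Var\Lambda_{2,0},\\
\kappa_3&=\E(\Lambda_{4,2}+\Lambda_{5,1}+\Lambda_{6,0})+\tfrac12\Var(\Lambda_{2,1}+\Lambda_{3,0})\\
&\qquad+\operatorname{Cov}(\Lambda_{2,0},\Lambda_{3,1}+\Lambda_{4,0})+\tfrac16\E\Lambda_{2,0}^3 .
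\end{align*}
So $\kappa_2$ has degree at most $2$, and $\kappa_3=\frac12\Var\Lambda_{2,1}$ up to degree $3$. Integration by parts gives $\Lambda_{2,1}=\sum_jw_j(\frac12B^j_1-\int B^jdr)$. Hence the quartic part of $\kappa_3$ is $\frac12c_H\sum w_j^2$.

For Brownian motion $\Pi=e^{\theta A}$, where $A=\frac12\sum_{i\ge1}W_i^2$. Let $D_k$ be the image under $\Sym$ of the difference between $\kappa_k$ and its Brownian value. Writing $\equiv$ for equality modulo operators of order $3$, we get
\[
\Pi_{0,1}=A,\qquad\Pi_{0,2}=\tfrac12A^2+D_2,\qquad\Pi_{0,3}\equiv\tfrac16A^3+AD_2+D_3 .
\]
The relation $\mathcal N\Pi=L\Pi$ now yields $L_{0,1}=2HA$, $L_{0,2}=4HD_2$ and
\[
L_{0,3}\equiv2H(3D_3+2[A,D_2])\equiv6HD_3 .
\]
The $4$-symbol of $D_3$ is $\frac12(c_H-\frac1{12})\sum w_j^2$, which proves $(b)$.

$(c)$ At $\tau=0$ we have $\Pi=e^{\theta\Delta/2}$ and $L=H\theta\Delta$. The coefficient of $\tau$ in $\Pi$ is
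\[
\int_0^1\E\big[e^{\eps B_s\cdot W}W_0e^{\eps(B_1-B_s)\cdot W}\big]ds=Qe^{\theta\Delta/2},\qquad
Q=\int_0^1e^{\theta s^{2H}\Delta'/2+\theta r(s)\nabla'\cdot\nabla}\,W_0\,ds .
\]
Here $W=(W_1,\dots,W_m)$, primed derivatives act only on the coefficients of $W_0$, and $\nabla$ acts only on the argument. Write $Q=\sum\theta^kQ_k$ and $m_k=\int_0^1r^kds$. The $(k+1)$-symbol of $Q_k$ is $\pm m_k(\xi\cdot\nabla)^k(b\cdot\xi)/k!$, with the sign of $W_0$. From $\Pi=(I+\tau Q+\cdots)e^{\theta\Delta/2}$ we obtain
\[
L_{1,k}=(1+2kH)Q_k-H[\Delta,Q_{k-1}].
\]
Its $(k+1)$-symbol is $\pm(\xi\cdot\nabla)^k(b\cdot\xi)/k!$ times
\[
(1+2kH)m_k-2kHm_{k-1}=k\int_0^1r^{k-1}\big[(1-s)r'-2H(1-r)\big]ds ,
\]
where we used $m_k=k\int_0^1r^{k-1}r'(1-s)\,ds$. The bracket equals $H(s^{2H-1}-1)$. \eproof

\begin{lemma}\label{constant}
$c_H>1/12$ for $1/4<H<1/2$, and $c_H<1/12$ for $1/2<H<1$.
\end{lemma}

\textit{Proof.} Put $\nu=2H$, and let $S,S'$ be independent with distribution function $s^\nu$ on $[0,1]$. The measure $dr$ is the average of the laws of $S$ and $1-S$. Set
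\[
g_1=\frac{\Gamma(\nu+1)^2}{\Gamma(2\nu+1)},\qquad g_2=\frac{\Gamma(\nu+1)\Gamma(2\nu+1)}{\Gamma(3\nu+1)} .
\]
Beta integrals give
\[
\E S^\nu=\tfrac12,\quad\E(1-S)^\nu=g_1,\quad\E|S-S'|^\nu=\tfrac23g_1,\quad\E(1-S-S')_+^\nu=g_1g_2 .
\]
The measure $\varsigma=\frac12(\delta_0+\delta_1)-dr$ has total mass zero. So
\[
c_H=-\tfrac12\iint|s-t|^\nu\,d\varsigma(s)\,d\varsigma(t)=\tfrac13g_1-\tfrac14\E|S+S'-1|^\nu ,
\]
that is,
\[
12c_H-1=g_1(4-3g_2)-1-3I,\qquad I=\nu^2\iint_{[0,1]^2}(s+t-1)_+^\nu(st)^{\nu-1}ds\,dt .
\]
Since $st\ge s+t-1$, we have $I\le I_0$ for $\nu<1$ and $I\ge I_0$ for $\nu>1$, where
\[
I_0=\nu^2\int_0^1z^{2\nu-1}(1-z)\,dz=\frac{\nu}{2(2\nu+1)} .
\]

Both $g_1$ and $g_2$ are log-concave in $\nu$. Indeed, $\zeta(y)=\sum_{l\ge0}(\nu+y+l)^{-2}$ is decreasing, and
\[
(\log g_1)''=\zeta(1)-\zeta(\tfrac12),\qquad(\log g_2)''=\zeta(1)+\zeta(\tfrac12)-\zeta(\tfrac13)-\zeta(\tfrac23).
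\]
At $\nu=1$ their values are $1/2$ and $1/3$, and their logarithmic derivatives are $-1$ and $-3/2$. Also $g_1(1/2)=\pi/4$ and $g_2(2)=1/15$. We bound the logarithms by tangents and chords.

If $\nu=1+x$ with $0<x<1$, then $g_1\le\frac12e^{-x}$ and $g_2\ge\frac135^{-x}$. Hence $g_1(4-3g_2)\le\frac12e^{-x}(3+x\log5)<\frac32$, while $3I_0>\frac12$. So $12c_H<1$.

If $\nu=1-x$ with $0<x\le\frac12$, then $g_1\ge\frac12(\pi/2)^{2x}\ge\frac12e^{0.9x}$ and $g_2\le\frac13e^{1.5x}$. Also $3I_0\le\frac12-\frac x6$ by concavity. Hence
\[
12c_H-1\ge2e^{0.9x}-\tfrac12e^{2.4x}-\tfrac32+\tfrac x6 .
\]
The right hand side is concave, vanishes at $x=0$, and exceeds $0.05$ at $x=\frac12$. It is therefore positive. \eproof

\vspace{3mm}
The last lemma is a classical type of statement about bounded Killing fields. We include a proof.

\begin{lemma}\label{killing}
If $w_j\equiv0$ for all $j$, then there is a diffeomorphism of $\R^n$ after which $\sigma$ is constant, $a=I$, and $b$ is bounded.
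\end{lemma}

\textit{Proof.} The Lie derivative of $a=\sum_iV_i\otimes V_i$ along $V_j$ has quadratic form $\pm2w_j$. So $V_1,\dots,V_m$ are Killing fields of bounded length for the complete Riemannian metric $a^{-1}$. Let $\mathfrak b$ be the finite dimensional space of all such fields. Isometries preserve $\mathfrak b$ and its supremum norm. Hence $\mathfrak b$ is a Lie algebra with bounded adjoint group, and $\mathfrak b=\mathfrak k\oplus\mathfrak z$ with $\mathfrak z$ central and $\mathfrak k$ compact semisimple. By Weyl's theorem, $\mathfrak k$ generates an action of a compact connected group $\mathcal G$.

Let $\mathcal O$ be the $\mathcal G$-orbit of a point $o$. As the $V_i$ span, there is a subspace $\mathfrak z_1\subset\mathfrak z$ which evaluation at $o$ maps isomorphically onto a complement of $T_o\mathcal O$. The group $\mathcal G\times\mathfrak z_1$ acts by isometries and has an open orbit, so it acts transitively. The map $\mathcal O\times\mathfrak z_1\to\R^n$, $(y,Z)\mapsto e^Zy$, is an equivariant local diffeomorphism of homogeneous spaces. It is thus a covering, and hence a diffeomorphism.

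It follows that the closed manifold $\mathcal O$ is contractible, so it is a point. Then $\mathcal G$ acts trivially, and $Z\mapsto e^Zo$ provides global coordinates in which $\mathfrak z_1$ acts by translations. The $V_i$ commute with these translations and so are constant. A linear change makes $a=I$. The field $b$ is bounded in the metric $a^{-1}$, which is now Euclidean. \eproof

\vspace{3mm}
\textit{Proof of Theorem \ref{rigid}.} Under $(ii)$ we have $U_t=e^{tW_0}\E e^{B_t\cdot W}$, which gives $(iii)$ as in \cite{BC}. Clearly $(iii)$ implies $(i)$.

Assume $(i)$ and $H>1/4$. If $j+2kH=6H$ and $(j,k)\ne(0,3)$, then $k\le2$. By Lemma \ref{symbols}$(a)$, $L_{6H}$ and $L_{0,3}$ therefore have the same $4$-symbol. It vanishes by Lemma \ref{jets}. Lemmas \ref{symbols}$(b)$ and \ref{constant} then give $w_j\equiv0$. This also holds trivially whenever $V_1,\dots,V_m$ commute.

It remains to deduce $(ii)$ from $w_j\equiv0$ and closure at an order $N\ge2$. Use the coordinates of Lemma \ref{killing}. The $L_\gamma$ are polynomials in the $W_i$, so their orders do not change (for $W_i=V_i^*$ they are also conjugated by the Jacobian determinant). Consider $\gamma=1+2NH$. The terms of $L_\gamma$ with $j=0$ vanish by Lemma \ref{symbols}$(c)$. Those with $j\ge2$ have $k<N$, and hence order at most $N$. So the $(N+1)$-symbol of $L_{1,N}$ vanishes.

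The integrand in Lemma \ref{symbols}$(c)$ has a strict sign on $(0,1)$. Therefore $(\xi\cdot\nabla)^N(b\cdot\xi)=0$ for all $\xi$, that is, $(\xi\cdot\eta)^N\,\xi\cdot\widehat b(\eta)=0$. For $\eta_0\ne0$ let $\xi$ run through a basis with $\xi\cdot\eta_0\ne0$. This shows that $\widehat b$ vanishes near $\eta_0$. Thus $b$ is a polynomial. Being bounded, it is constant, and $(ii)$ follows. \eproof

\section{The FPK equation with memory for SDEs driven by fBM}

From now on $H=1/2$ is allowed, and $\Pi_\gamma$ refers to $U_t=P_t$. A \emph{kernel} is a strongly continuous family $K(t)$, $t>0$, of operators on $C_b^\infty$ which is $O(t^{c-1})$ on bounded intervals for some $c>0$. We write $*$ for convolution in time, and put
\[
\delta=\min(H,1-H),\qquad q=\tfrac12\,a(x)\xi\cdot\xi,\qquad\ell_0(\lambda,x,\xi)=\int_0^\infty e^{-\lambda t-qt^{2H}}dt .
\]
Define differential operators $K_\gamma$, $\gamma>0$, by the identity of formal series
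\begin{equation}\label{Kgamma}
I-\sum_{\gamma>0}\lambda^{-\gamma}K_\gamma=\Big(\sum_{\gamma\ge0}\Gamma(1+\gamma)\lambda^{-\gamma}\Pi_\gamma\Big)^{-1}.
\end{equation}

\begin{theorem}\label{exact}
There is exactly one kernel $K$ such that $P=I+P*K$. It also satisfies $P=I+K*P$, and has the following properties.
\begin{enumerate}
\item[(a)] Let $X_0$ have an arbitrary law $\varphi$. Among measurable families of signed measures with locally bounded total variation, the law of $X_t$ is the only solution of
\begin{equation}\label{weak}
\langle u(t),f\rangle=\langle\varphi,f\rangle+\int_0^t\langle u(s),K(t-s)f\rangle\,ds,\qquad t\ge0,\ f\in C_b^\infty .
\end{equation}
\item[(b)] $K(t)$ is a pseudo-differential operator with symbol $k_0+k_1$. Here $k_0$ is the inverse Laplace transform of $1-1/(\lambda\ell_0)$, and for bounded $t$
\[
|\partial_x^{\alpha'}\partial_\xi^\alpha k_1(t,x,\xi)|\le C_{\alpha,\alpha'}(t^{-H}+|\xi|)^{(1-\delta)/H-|\alpha|}.
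\]
For every $t>0$, $K(t)$ is elliptic of order $1/H$, with principal symbol
\[
-\frac{1}{\Gamma(1+\frac1{2H})}\Big(\tfrac12\,a(x)\xi\cdot\xi\Big)^{1/(2H)} .
\]
\item[(c)] For every $N>1$, as $t\to0$,
\[
K(t)=\sum_{0<\gamma<N}\frac{t^{\gamma-1}}{\Gamma(\gamma)}K_\gamma+O(t^{N-1}).
\]
\item[(d)] For each $T>0$, the map from $g$ to the solution $w=P*g$ of $\partial_t(w-K*w)=g$ is an isomorphism of $L^2((0,T)\times\R^n)$ onto the space of $w$ with
\[
\partial_tw,\ (1-\Delta)^{1/(2H)}w\in L^2((0,T)\times\R^n),\qquad w(0)=0 .
\]
\end{enumerate}
\end{theorem}

The terms $\Pi_{1,0}=V_0$ and $\Pi_{0,1}=\frac12\sum V_i^2$ contribute $V_0+Ht^{2H-1}\sum V_i^2$ to the expansion in $(c)$. The proof rests on two lemmas.

\begin{lemma}\label{smooth}
\begin{enumerate}
\item[(a)] $P_t$ has symbol $\Phi(x,t^{1-H},t^H,t^H\xi)$. The function $\Phi(x,\zeta,\eps,\eta)$ is smooth, and all its derivatives decrease rapidly in $\eta$, uniformly for $x\in\R^n$ and bounded $\zeta,\eps$. Moreover $\Phi(x,0,0,\eta)=e^{-a(x)\eta\cdot\eta/2}$.
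\item[(b)] $\|P_tf\|_k\le C_k\|f\|_0$ for all $k$ and all $t\ge1$.
\end{enumerate}
\end{lemma}

\textit{Proof.} Let $h$ be a path whose derivative $\dot h$ is supported in $[0,1]$. By the spectral representation of fBM, its squared Cameron--Martin norm on $[0,\infty)$ is at most $C\int|\omega|^{2H-1}|\widehat{\dot h}(\omega)|^2d\omega$. For $H\le1/2$ this is at most $C\|\dot h\|_{L^2}^2$. For $H>1/2$ it equals $C\iint|\dot h_s-\dot h_{s'}|^2|s-s'|^{-2H}ds\,ds'$. Fix $\psi\in C_c^\infty(0,1)$ with $\int\psi=1$. By Lemma \ref{known} and Minkowski's inequality, the random paths $h^j$ defined below, and their derivatives in $x$, are thus bounded in $\mathbb D^\infty$ as Cameron--Martin valued variables. Let $D^*$ be the divergence operator, which is continuous on these spaces.

$(a)$ Put $Z=(Y_1^{\zeta\eps,\eps}-x)/\eps$ and $\Phi=\E e^{i\eta\cdot Z}$. Then $X_t^x-x$ has the law of $t^HZ$ at $(\zeta,\eps)=(t^{1-H},t^H)$, which gives the form of the symbol. Since $Y_1^{0,0}=x$, the variable $Z$ extends smoothly to $\eps=0$, and all its derivatives in $(x,\zeta,\eps)$ are bounded in $\mathbb D^\infty$. At $\zeta=\eps=0$ it equals $\sigma(x)B_1$. With $J$ the Jacobian of $Y$, take
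\[
\dot h^j_s=\psi(s)\,(\sigma^Ta^{-1})(Y_s)\,J_sJ_1^{-1}e_j .
\]
Then $D_{h^j}Z=e_j$, so $i\eta_j\E[e^{i\eta\cdot Z}G]=\E[e^{i\eta\cdot Z}D^*(Gh^j)]$ for $G\in\mathbb D^\infty$. Every derivative of $\Phi$ is a finite sum of terms $\eta^\alpha\E[e^{i\eta\cdot Z}G]$ with $G$ bounded in $\mathbb D^\infty$. Iterating the last identity gives the rapid decrease.

$(b)$ Now take $\dot h^j_s=\psi(s)(\sigma^Ta^{-1})(X_s)J_se_j$, with $J$ the Jacobian of $X$. For every $t\ge1$ we have $D_{h^j}X_t=\partial_jX_t^x$. Hence, for smooth $f$,
\[
\partial_j\E[f(X^x_t)G]=\E\big[f(X^x_t)\big(\partial_jG+D^*(Gh^j)\big)\big].
\]
Starting from $G=1$, we get $\partial^\alpha P_tf=\E[f(X_t^x)G_\alpha]$. The weights $G_\alpha$ are bounded in $L^1$ and do not depend on $t$. The bound extends to $f\in C_b^0$ by approximation. \eproof

\vspace{3mm}
Put $\Xi=|\lambda|^H+|\xi|$. Let $\Sigma^\nu$ be the class of symbols, holomorphic in a half-plane $\re\lambda\ge\lambda_0\ge1$, such that
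\begin{equation}\label{class}
|\partial_\lambda^j\partial_x^{\alpha'}\partial_\xi^\alpha\ell(\lambda,x,\xi)|\le C\,\Xi^{\nu-j/H-|\alpha|}\quad\text{for all }j,\alpha,\alpha' .
\end{equation}
We use the same notation for the corresponding operators. The following standard facts are needed \cite{Ku}. The composition of symbols in $\Sigma^\nu$ and $\Sigma^{\nu'}$ equals their product modulo $\Sigma^{\nu+\nu'-1}$. Operators with symbols in $S^0_{1,0}$ are bounded on $L^2$. Those with symbols in $S^\nu_{1,0}$ map $C_b^{k+k_0}$ boundedly into $C_b^k$, for some $k_0=k_0(\nu)$. We also use Beals' theorem \cite{Be}: if a bounded family in $S^0_{1,0}$ has uniformly bounded inverses on $L^2$, then the inverses form a bounded family in $S^0_{1,0}$.

\begin{lemma}\label{invert}
Let $\chi\in C_c^\infty[0,\infty)$ equal $1$ on $[0,T]$, and let $R_\chi(\lambda)=\int_0^\infty e^{-\lambda t}\chi(t)P_t\,dt$. For $\lambda_0$ large, $R_\chi\in\Sigma^{-1/H}$ has a two-sided inverse $M_\chi\in\Sigma^{1/H}$, whose symbol is $1/\ell_0$ modulo $\Sigma^{(1-\delta)/H}$. For every $N$,
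\begin{equation}\label{expM}
I-\lambda^{-1}M_\chi(\lambda)=\sum_{0<\gamma<N}\lambda^{-\gamma}K_\gamma+O(|\lambda|^{-N}),\qquad\re\lambda\ge\lambda_0 .
\end{equation}
\end{lemma}

\textit{Proof. Step 1: the symbol of $R_\chi$.} Let $\nu\ge0$. If a function on $(0,\infty)$ satisfies $|g^{(j)}(t)|\le C_jt^{\nu-j}$ for all $j$, then
\begin{equation}\label{lap}
\Big|\int_0^\infty e^{-\lambda t}g(t)\,dt\Big|\le C|\lambda|^{-1-\nu},\qquad\re\lambda>0 .
\end{equation}
To see this, split the integral by a smooth cutoff at $t=1/|\lambda|$, and integrate by parts more than $\nu+1$ times in the outer part.

Now suppose that every derivative $(t\partial_t)^j\partial_x^{\alpha'}\partial_\eta^\alpha$ of a function $G(t,x,\eta)$ is bounded by $C_Nt^\nu(1+|\eta|)^{-N}$ for all $N$ and all $t>0$. Then $\int_0^\infty e^{-\lambda t}G(t,x,t^H\xi)\,dt$ is bounded by $C|\lambda|^{-1-\nu}$, by \eqref{lap}. It is also bounded by $C|\xi|^{-(1+\nu)/H}$, by direct integration. Applying $\partial_\lambda^j\partial_x^{\alpha'}\partial_\xi^\alpha$ gives an integral of the same type with $\nu+j+H|\alpha|$ in place of $\nu$. So the integral satisfies \eqref{class} with order $-(1+\nu)/H$, on all of $\re\lambda>0$.

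By Lemma \ref{smooth}$(a)$, this applies to $\Phi(x,0,0,\eta)$ with $\nu=0$, and to $\chi(t)\Phi(x,t^{1-H},t^H,\eta)-\Phi(x,0,0,\eta)$ with $\nu=\delta$. Thus $\ell_0\in\Sigma^{-1/H}$, and the symbol of $R_\chi$ is $\ell_0$ modulo $\Sigma^{-(1+\delta)/H}$.

\textit{Step 2: ellipticity.} By Step 1, $\ell_0$ is uniformly continuous on $\{\Xi=1,\ \re\lambda>0\}$, so it extends to $\re\lambda=0$. We claim that the extension has no zeros. If $q=0$, then $\ell_0=1/\lambda$. If $q>0$, then $e^{-q|t|^{2H}}$ is the characteristic function of a symmetric stable law, whose density $\pi_q$ is strictly positive. Therefore
\[
\re\ell_0=\int\frac{\re\lambda}{|\lambda-i\omega|^2}\,\pi_q(\omega)\,d\omega>0\qquad(\re\lambda>0),
\]
and $\re\ell_0=\pi\,\pi_q(\omega)>0$ at $\lambda=i\omega$. The function $\ell_0$ depends only on $(\lambda,q)$, and $q\asymp|\xi|^2$. By homogeneity and compactness, $|\ell_0|\ge c\,\Xi^{-1/H}$. Hence $1/\ell_0$ satisfies \eqref{class} with order $1/H$ on $\re\lambda>0$.

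\textit{Step 3: inversion.} Let $M_0$ have symbol $1/\ell_0$. Since $\delta/H\le1$, we have $R_\chi M_0=I-S$ with $S\in\Sigma^{-\delta/H}$, and likewise for $M_0R_\chi$. The seminorms of $S$ in $S^0_{1,0}$ are at most $C|\lambda|^{-\delta}$. So for large $\lambda_0$ the operator $I-S$ is invertible on $L^2$, and $(I-S)^{-1}$ is bounded in $S^0_{1,0}$ by Beals' theorem. Write
\[
(I-S)^{-1}-I=S+\dots+S^{l-1}+S^l(I-S)^{-1}.
\]
The last term has seminorms at most $C|\lambda|^{-l\delta/2}$ in $S_{1,0}^{-l\delta/(2H)}$. As $l$ is arbitrary, $(I-S)^{-1}-I$ satisfies the estimates of $\Sigma^{-\delta/H}$ with $j=0$. Those with $j>0$ follow from the formula for the derivative of an inverse. Thus $M_\chi=M_0(I-S)^{-1}$ is a right inverse of $R_\chi$ with the stated symbol. A left inverse is constructed in the same way, and the two coincide.

\textit{Step 4: expansion.} By \eqref{taylor} and \eqref{lap},
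\[
\lambda R_\chi=\sum_{\gamma<N}\Gamma(1+\gamma)\lambda^{-\gamma}\Pi_\gamma+O(|\lambda|^{-N}).
\]
With $T_N=I-\sum_{0<\gamma<N}\lambda^{-\gamma}K_\gamma$, identity \eqref{Kgamma} gives $I-\lambda R_\chi T_N=O(|\lambda|^{-N})$. Multiply on the left by $\lambda^{-1}M_\chi$. This operator is $O(1)$, being bounded in $S^{1/H}_{1,0}$. The result is \eqref{expM}. \eproof

\vspace{3mm}
\textit{Proof of Theorem \ref{exact}.} Fix $T$ and $\chi$, and take $N>1$ in \eqref{expM}. Invert the Laplace transform of the remainder along the line $\re\lambda=\lambda_0+1/t$. This gives a continuous function that is $O(t^{N-1}e^{\lambda_0t})$. Hence $\widehat K=I-\lambda^{-1}M_\chi$ is the Laplace transform of a kernel $K$ satisfying $(c)$. Since
\[
R_\chi=\lambda^{-1}I+R_\chi\widehat K=\lambda^{-1}I+\widehat KR_\chi ,
\]
we have $P=I+P*K=I+K*P$ on $[0,T]$.

If another kernel $K'$ satisfies $P=I+P*K'$ on $[0,T]$, then $P*(K-K')=0$. So
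\[
I*(K-K')=(P-K*P)*(K-K')=0,
\]
where $I$ is regarded as a constant function of time. Thus $K=K'$ on $(0,T]$. This proves uniqueness, and shows that the kernels for different $T$ fit together.

$(a)$ The law of $X_t$ solves \eqref{weak} because $P=I+P*K$. Let $u$ solve \eqref{weak} with $\varphi=0$. Take $f=P_{T-t}g$ and integrate over $0<t<T$. By Fubini's theorem and $K*P=P-I$,
\[
\int_0^T\langle u(t),P_{T-t}g\rangle\,dt=\int_0^T\langle u(s),P_{T-s}g-g\rangle\,ds .
\]
So $\int_0^T\langle u(s),g\rangle\,ds=0$ for all $T$ and $g$. Hence $u(t)=0$ for almost every $t$, and then for every $t$ by \eqref{weak}.

$(b)$ For $0<t\le T$,
\[
K(t)=\frac{1}{2\pi i\,t^2}\int_{\re\lambda=\lambda_0+1/t}e^{\lambda t}\,\partial_\lambda^2\widehat K(\lambda)\,d\lambda .
\]
If $\ell\in\Sigma^\nu$, then $|\partial_\lambda^2\partial_x^{\alpha'}\partial_\xi^\alpha(\ell/\lambda)|\le C|\lambda|^{-3}\,\Xi^{\nu-|\alpha|}$. On the line of integration,
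\[
t^{-H}+|\xi|\le\Xi\le(t|\lambda|)^H(t^{-H}+|\xi|).
\]
For $\nu\le1/H$, the contribution of $\ell/\lambda$ to the symbol of $K(t)$ therefore has derivatives bounded by $C(t^{-H}+|\xi|)^{\nu-|\alpha|}$. By Lemma \ref{invert}, this gives the estimate for $k_1$ and shows that $k_0$ has order $1/H$.

Let $e(\lambda)=1/\ell_0$ and $\xi\ne0$. Then $e(0)=q^{1/(2H)}/\Gamma(1+\frac1{2H})$. By Step 2, $|e^{(j)}(\lambda)|\le C|\lambda|^{1-j}$ for $j\ge1$. The Laplace transform of $k_0+e(0)$ is $1-(e(\lambda)-e(0))/\lambda$, whose second derivative is at most $C|\lambda|^{-2}$. The same inversion formula gives $|k_0+e(0)|\le C/t$, which identifies the principal symbol.

$(d)$ The operators $(|\lambda|+(1-\Delta)^{1/(2H)})R_\chi$ and $M_\chi(|\lambda|+(1-\Delta)^{1/(2H)})^{-1}$ are bounded on $L^2(\R^n)$, uniformly for $\re\lambda\ge\lambda_0$. By the Paley--Wiener theorem, multiplication of Laplace transforms by $R_\chi$ and by $M_\chi$ defines mutually inverse bounded maps between the two spaces in $(d)$, taken on $(0,\infty)$ with weight $e^{-2\lambda_0t}$. Both maps are causal, so they restrict to $(0,T)$. There the first one is $g\mapsto P*g$. Finally $w-K*w=I*g$, because $P-K*P=I$. \eproof

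\section{FPK equations for SDEs driven by a time-changed fBM}

Let $\mu$ be a nonzero finite measure supported in $[\beta_0,\beta_1]\subset(0,1)$, and let $\rho(s)=\int s^\beta d\mu(\beta)$. Let $E$ be the inverse of a subordinator with Laplace exponent $\rho$, independent of $B$ and $X_0$. Pathwise integrals are invariant under continuous nondecreasing changes of time, so the solution of \eqref{tsde} is $\widetilde X_t=X_{E_t}$. Put $P^\mu_t=\E P_{E_t}$.

The density of $E_t$ at $\tau$ has Laplace transform $s^{-1}\rho(s)e^{-\tau\rho(s)}$ in $t$ \cite[Lemma 2.4]{HKU}. Hence, denoting Laplace transforms by hats,
\begin{equation}\label{sub}
v(t)=\E\,u(E_t)\quad\Longrightarrow\quad\widehat v(s)=\frac{\rho(s)}{s}\,\widehat u(\rho(s)).
\end{equation}
Let $D_\mu$ be the mixture with respect to $\mu$ of the Caputo derivatives of order $\beta$. The transform of $D_\mu v$ is $\rho(s)\widehat v(s)-s^{-1}\rho(s)v(0)$.

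Lemmas \ref{known} and \ref{smooth}$(b)$ show that $P_t$ is bounded on each $C_b^k$, uniformly in $t\ge0$. So $R(\lambda)=\int_0^\infty e^{-\lambda t}P_t\,dt$ is defined for $\re\lambda>0$.

\begin{theorem}\label{timechange}
\begin{enumerate}
\item[(a)] In each sector $|\arg\lambda|\le\vartheta<\pi/2$, the operator $R(\lambda)$ is invertible on $C_b^\infty$ for large $|\lambda|$. The operator $\mathcal A(\lambda)=\lambda-R(\lambda)^{-1}$ differs from the pseudo-differential operator $\lambda-M_\chi(\lambda)$ of Lemma \ref{invert} (with $T=1$) by $O(e^{-c|\lambda|})$, for some $c>0$.
\item[(b)] There is exactly one kernel $K_\mu$ with $P^\mu=I+P^\mu*K_\mu$. For large $s$,
\[
\widehat K_\mu(s)=\mathcal A(\rho(s))/\rho(s).
\]
The law $v(t)$ of $\widetilde X_t$ is the only solution of \eqref{weak} with $K_\mu$ in place of $K$, in the class of Theorem \ref{exact}$(a)$.
\item[(c)] If $\mu=\delta_\beta$, then for $\beta N>1$, as $t\to0$,
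\[
K_\mu(t)=\sum_{0<\gamma<N}\frac{t^{\beta\gamma-1}}{\Gamma(\beta\gamma)}K_\gamma+O(t^{\beta N-1}).
\]
\end{enumerate}
\end{theorem}

In Laplace variables, the equations for $X$ and $\widetilde X$ read
\[
\lambda\widehat u-\varphi=\mathcal A(\lambda)^*\widehat u,\qquad
\rho(s)\widehat v-\frac{\rho(s)}{s}\varphi=\mathcal A(\rho(s))^*\widehat v .
\]
In this sense $\partial_tu=\mathcal A(\partial_t)^*u$ becomes $D_\mu v=\mathcal A(D_\mu)^*v$, with one operator function $\mathcal A$ for all $\mu$.

\vspace{3mm}
\textit{Proof.} $(a)$ Put $S=M_\chi(R-R_\chi)$, so that $R=R_\chi(I+S)$. The operator $R-R_\chi$ involves only times $t\ge1$, and $M_\chi=O(|\lambda|)$. By Lemma \ref{smooth}$(b)$, for large $\lambda$ in the sector,
\[
\|Sf\|_k\le C_ke^{-2c|\lambda|}\|f\|_0\qquad\text{for all }k .
\]
Hence $I+S$ is invertible on $C_b^0$ for large $|\lambda|$. Its inverse $I-S(I+S)^{-1}$ preserves $C_b^\infty$. Thus $R^{-1}=M_\chi-S(I+S)^{-1}M_\chi$, which proves $(a)$. In particular, $\mathcal A(\lambda)/\lambda$ is holomorphic and has the expansion \eqref{expM} in the sector. It is therefore $O(|\lambda|^{-\gamma_0})$, where $\gamma_0=\min(1,2H)$.

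$(b)$ Choose $\omega\in(\pi/2,\pi)$ with $\beta_1\omega<\pi/2$. If $|\arg s|\le\omega$ and $|s|\ge1$, then $|\arg\rho(s)|\le\beta_1\omega$ and $|\rho(s)|\ge c|s|^{\beta_0}$. For large $s$ in this sector, $\mathcal A(\rho(s))/\rho(s)$ is thus holomorphic and $O(|s|^{-\beta_0\gamma_0})$. Define
\[
K_\mu(t)=\frac1{2\pi i}\int e^{st}\,\frac{\mathcal A(\rho(s))}{\rho(s)}\,ds .
\]
The contour consists of the arc $|s|=s_0+1/t$, $|\arg s|\le\omega$, with $s_0$ large, and the two outgoing rays $\arg s=\pm\omega$. Then $K_\mu$ is continuous, is $O(t^{\beta_0\gamma_0-1}e^{s_0t})$, and has the stated Laplace transform.

By \eqref{sub}, $\widehat{P^\mu}=s^{-1}\rho R(\rho)$, whereas $I-\widehat K_\mu=(\rho R(\rho))^{-1}$. Their product in either order is $s^{-1}I$. Hence
\[
P^\mu=I+P^\mu*K_\mu=I+K_\mu*P^\mu .
\]
The two uniqueness arguments in the proof of Theorem \ref{exact} used only these identities, so they apply here.

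$(c)$ Insert the expansion of $\mathcal A(\lambda)/\lambda$ at $\lambda=s^\beta$ into the contour integral. \eproof

\vspace{3mm}
Theorems 3.1 and 3.2 of \cite{HKU} transform solutions of \eqref{old} into solutions of a fractional equation of the form \eqref{hku} below. We can now say exactly when such an equation describes the SDE \eqref{tsde}.

\begin{corollary}
Let $H\ne1/2$. For a density $\varphi\in C_c^\infty$ put $u(t)=U_t\varphi$ and $v(t)=\E\,u(E_t)$. There exist differential operators $L^0,L^1$ of order at most $2$, with coefficients in $C_b^\infty$, such that for every $\varphi$
\begin{equation}\label{hku}
D_\mu v=L^0v+HL^1\,\E\big[E_t^{2H-1}u(E_t)\big]
\end{equation}
in the sense of distributions, if and only if $V_0,\dots,V_m$ commute.
\end{corollary}

\textit{Proof.} Pair \eqref{hku} with a test function of $x$ and take Laplace transforms. By \eqref{sub}, after division by $\rho(s)/s$, the equation is equivalent to
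\[
\lambda\widehat u(\lambda)-\varphi=L^0\widehat u(\lambda)+HL^1\,\widehat{t^{2H-1}u}(\lambda),\qquad\lambda=\rho(s).
\]
Since $\rho$ maps $(0,\infty)$ onto itself, this is equivalent to $\partial_tu=(L^0+Ht^{2H-1}L^1)u$. Now apply Theorem \ref{rigid}. \eproof

\begin{remark}
\begin{em}\mbox{ }
\begin{enumerate}
\item For $H=1/2$, uniqueness gives $K(t)=\mathcal A(\lambda)=V_0+\frac12\sum V_i^2$. Theorems \ref{exact} and \ref{timechange} then reduce to the classical and the time-fractional FPK equations.
\item The proof of Theorem \ref{rigid} is pointwise until its last step. If $\sigma$ is constant and only the derivatives of $b$ are bounded, it still shows that closure at a finite order makes $b$ a polynomial, and hence affine. So for $H\ne1/2$ the fractional Ornstein--Uhlenbeck processes are the only such Langevin equations with an FPK equation of finite order.
\item The Taylor coefficients of $\Phi$ at $\zeta=\eps=0$ are Gaussian functions multiplied by polynomials in $\eta$ and in the derivatives of $b$ and $\sigma$ at $x$. Lemma \ref{invert} therefore computes the symbol of $M_\chi$ from these derivatives to any order. We do not obtain a finite formula for $K(t)$.
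\item Two questions remain open. When $V_1,\dots,V_m$ do not commute, we have excluded closure at order $2$ but not at every finite order. Also, uniform ellipticity is used in both main theorems, and it would be of interest to replace it by H\"ormander's condition.
\end{enumerate}
\end{em}
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BC} F. Baudoin, L. Coutin, Operators associated with a stochastic differential equation driven by fractional Brownian motions, \emph{Stochastic Process. Appl.} 117 (2007), 550--574.
\bibitem{BOZ} F. Baudoin, C. Ouyang, X. Zhang, Smoothing effect of rough differential equations driven by fractional Brownian motions, arXiv:1304.4838.
\bibitem{Be} R. Beals, Characterization of pseudodifferential operators and applications, \emph{Duke Math. J.} 44 (1977), 45--57.
\bibitem{Bi} J.-M. Bismut, \emph{Large Deviations and the Malliavin Calculus}, Birkh\"auser, 1984.
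\bibitem{BF} A. Bondi, F. Flandoli, On the Kolmogorov equation associated with Volterra equations and fractional Brownian motion, arXiv:2309.13597.
\bibitem{CLL} T. Cass, C. Litterer, T. Lyons, Integrability and tail estimates for Gaussian rough differential equations, \emph{Ann. Probab.} 41 (2013), 3026--3050.
\bibitem{FPX} L. Feng, B. Pei, Y. Xu, The memory-dependent FPK equation for fractional Gaussian noise, arXiv:2510.27303.
\bibitem{FV} P. Friz, N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge Univ. Press, 2010.
\bibitem{GP} I. Gasteratos, A. Pannier, Kolmogorov equations for stochastic Volterra processes with singular kernels, arXiv:2509.21608.
\bibitem{HKRU} M. Hahn, K. Kobayashi, J. Ryvkina, S. Umarov, On time-changed Gaussian processes and their associated Fokker-Planck-Kolmogorov equations, \emph{Electron. Commun. Probab.} 16 (2011), 150--164.
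\bibitem{HKU} M. Hahn, K. Kobayashi, S. Umarov, Fokker-Planck-Kolmogorov equations associated with SDEs driven by time-changed fractional Brownian motion, arXiv:1002.1494 (the version cited here); see also \emph{Proc. Amer. Math. Soc.} 139 (2011), 691--705.
\bibitem{HN} Y. Hu, D. Nualart, Differential equations driven by H\"older continuous functions of order greater than $1/2$, in \emph{Stochastic Analysis and Applications}, Abel Symp. 2, Springer, 2007, 399--413.
\bibitem{In} Y. Inahama, Malliavin differentiability of solutions of rough differential equations, \emph{J. Funct. Anal.} 267 (2014), 1566--1584.
\bibitem{Ku} H. Kumano-go, \emph{Pseudo-Differential Operators}, MIT Press, 1981.
\bibitem{MNX} M. Meerschaert, E. Nane, Y. Xiao, Correlated continuous time random walks, \emph{Statist. Probab. Lett.} 79 (2009), 1194--1202.
\bibitem{NNRT} A. Neuenkirch, I. Nourdin, A. R\"o\ss ler, S. Tindel, Trees and asymptotic expansions for fractional stochastic differential equations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 157--174.
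\bibitem{NS} D. Nualart, B. Saussereau, Malliavin calculus for stochastic differential equations driven by a fractional Brownian motion, \emph{Stochastic Process. Appl.} 119 (2009), 391--409.
\bibitem{PT} G. Peccati, M. Taqqu, \emph{Wiener Chaos: Moments, Cumulants and Diagrams}, Springer, 2011.
\bibitem{Pi} A. Piriou, Une classe d'op\'erateurs pseudo-diff\'erentiels du type de Volterra, \emph{Ann. Inst. Fourier} 20 (1970), 77--94.
\bibitem{Sl} O. Yu. Sliusarenko, Generalized Fokker-Planck equation and its solution for linear non-Markovian Gaussian systems, arXiv:1107.0796.
\bibitem{vK} N. G. van Kampen, A cumulant expansion for stochastic linear differential equations I, \emph{Physica} 74 (1974), 215--238.
\bibitem{VZ} F. Viens, J. Zhang, A martingale approach for fractional Brownian motions and related path dependent PDEs, \emph{Ann. Appl. Probab.} 29 (2019), 3489--3540.
\bibitem{Zw} R. Zwanzig, Ensemble method in the theory of irreversibility, \emph{J. Chem. Phys.} 33 (1960), 1338--1341.
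\end{thebibliography}

\end{document}
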